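\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title[Fluctuation moments and polygons]{A short proof of the fluctuation formulas for liberating ensembles built from the Fourier matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Free probability, Random matrices, Fluctuation moments, Discrete Fourier Transform matrix}

\begin{abstract}
J. Vazquez-Becerra computed the fluctuation moments of constant matrices conjugated by unitaries built from the Discrete Fourier Transform matrix, random signs and a random permutation. We give a short, self-contained proof of these formulas, with the same error term. The key observation is that every pairing of indices that contributes is a symmetry of two polygons. We also correct a coefficient in one formula and supply a term that is missing from the others for words of length two.
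\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Conjugation by independent Haar unitaries makes constant matrices asymptotically free \cite{Voi}. G. Anderson and B. Farrell \cite{AF} showed that far less randomness is enough. They call a family of $N$-by-$N$ random unitaries $U_i$ \emph{asymptotically liberating} if the expected trace of every cyclically alternating product of matrices $U_iAU_i^*$, with the $A$'s of trace zero and bounded norm, stays bounded as $N$ grows. One of their examples is
\[
\{W,\ FW,\ XFW\}.
\]
Here $F(x,y)=N^{-1/2}\omega^{xy}$, with $x,y\in\Z_N$ and $\omega=e^{-2\pi i/N}$, is the unitary Discrete Fourier Transform matrix. The matrix $W$ is a uniformly distributed signed permutation matrix, and $X$ is an independent \emph{random signature matrix}, that is, a diagonal matrix of independent uniform signs.

The covariances of such traces are called \emph{fluctuation moments}, and they depend on the ensemble. For Haar unitaries they are sums over spoke diagrams \cite{MS06,MSS}. Real ensembles add terms with transposes \cite{Red,MP}, and Wigner matrices add terms with entrywise products \cite{MMPS}. J. Vazquez-Becerra \cite{VB} determined the fluctuation moments for each of the three pairs taken from $\{W,FW,XFW\}$. That argument is the only proof we know of. All our references to \cite{VB} are to the arXiv preprint.

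\subsection{Objectives and main results}

Our objective is a simpler proof of the main theorem of \cite{VB}, which is Theorem 4 there.

Fix integers $m_1,m_2\geq1$ and a constant $K$. Let $A_1,\dots,A_{2m_1}$ and $B_1,\dots,B_{2m_2}$ be deterministic complex $N$-by-$N$ matrices of trace zero and operator norm at most $K$. Their subscripts are read modulo $2m_1$ and $2m_2$, respectively. For random unitaries $U_1,U_2$, put
\begin{align*}
Y&=(U_1A_1U_1^*)(U_2A_2U_2^*)\cdots(U_1A_{2m_1-1}U_1^*)(U_2A_{2m_1}U_2^*),\\
Z&=(U_1B_1U_1^*)(U_2B_2U_2^*)\cdots(U_1B_{2m_2-1}U_1^*)(U_2B_{2m_2}U_2^*).
\end{align*}
We write $\tr=\frac1N\Tr$ and $\Cov[y,z]=\E[yz]-\E[y]\E[z]$, and $\circ$ is the entrywise product. Implied constants depend only on $m_1$, $m_2$ and $K$. Let $\Delta=0$ unless $m_1=m_2=1$, in which case
\[
\Delta=\tr(A_1\circ B_1)\tr(A_2\circ B_2)+\tr(A_1\circ B_2)\tr(A_2\circ B_1).
\]

\begin{theorem}\label{thm.main}
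Up to an error $O(N^{-1/2})$, the covariance $\Cov[\Tr Y,\Tr Z]$ has the following value.
\begin{enumerate}[(1)]
\item For $U_1=W$ and $U_2=FW$:
\[
\delta_{m_1,m_2}\sum_{l=1}^{m_1}\left(\prod_{k=1}^{2m_1}\tr(A_kB_{2l-k})+\prod_{k=1}^{2m_1}\tr(A_kB_{2l+k-1}^T)\right)-\Delta .
\]
\item For $U_1=W$ and $U_2=XFW$:
\[
\delta_{m_1,m_2}\sum_{l=1}^{m_1}\left(\prod_{k=1}^{2m_1}\tr(A_kB_{2l-k})+\prod_{k=1}^{2m_1}\tr(A_k\circ B_{2l+k-1})\right)-\Delta .
\]
\item For $U_1=FW$ and $U_2=XFW$:
\[
2\sum_{l_1=1}^{m_1}\sum_{l_2=1}^{m_2}\prod_{k=1}^{m_1}\tr(A_{l_1+k-1}A_{l_1-k})\prod_{k=1}^{m_2}\tr(B_{l_2+k-1}B_{l_2-k})
+\delta_{m_1,m_2}\sum_{l=1}^{2m_1}\prod_{k=1}^{2m_1}\tr(A_kB_{l-k}).
\]
\end{enumerate}
\end{theorem}

In \cite{VB}, the $A_k$ and $B_k$ are centered polynomials in two bounded self-adjoint matrices, which is a special case of our setting. The two words may also both begin with $U_2$ there. To cover this, rotate each word by one factor; the formulas are unchanged when all subscripts are shifted by one.

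Theorem \ref{thm.main} differs from the statement printed in \cite{VB} in two places, and both changes are necessary.
\begin{enumerate}[(a)]
\item The term $\Delta$ is absent from \cite{VB}, where one step of the proof uses $m_1+m_2>2$. Take $m_1=m_2=1$, and let all four matrices equal a diagonal matrix $D$ with $\Tr D=0$ and $\tr D^2\to1$. In cases (1) and (2), every entry of $U_1^*U_2$ has modulus $N^{-1/2}$, so $\Tr Y=(\Tr D)^2/N=0$. The covariance is therefore $0$, whereas the formulas without $\Delta$ tend to $2$.
\item In (3), the printed statement has no factor $2$ and lets each $l_r$ run up to $2m_r$. The summand has period $m_r$ in $l_r$, so this amounts to a factor $4$. The computation in \cite[Section 5]{VB} ends with the factor $2$, as ours does.
\end{enumerate}

The same proof gives the covariance formula of \cite[Theorem 5]{VB}, with the analogous correction.

\begin{theorem}\label{thm.indep}
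Let $U_1=W$ and $U_2=FW'$, where $W'$ is an independent copy of $W$. Then
\[
\Cov[\Tr Y,\Tr Z]=\delta_{m_1,m_2}\sum_{l=1}^{m_1}\prod_{k=1}^{2m_1}\tr(A_kB_{2l-k})
-\delta_{m_1,1}\delta_{m_2,1}\tr(A_1\circ B_1)\tr(A_2\circ B_2)+O(N^{-1/2}).
\]
\end{theorem}

Several ingredients come from earlier work. We follow \cite{VB} in grouping matrix indices by their pattern of coincidences, in discarding most patterns through a bound on graph sums, and in encoding products of Fourier entries by a quadratic form. Averages over signed permutations are used in a similar way in \cite{AF,WZF}. The bound we need is a special case of results of Z. Bai and J. Silverstein \cite{BS} and of J. Mingo and R. Speicher \cite{MS12}. We prove it in a few lines by the familiar device of imposing equalities with random signs. We estimate exponential sums by Weyl's classical differencing argument.

The simplification comes from three changes.
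\begin{itemize}
\item The contributing pairings are identified as symmetries of two polygons, because any two pairings of a four-element set commute. This replaces the study of vanishing polynomials and the six-case classification in \cite[Section 3.2]{VB}. The idea that one pair determines its neighbors is already present in Lemma 14 there.
\item The coefficient of each pattern is obtained directly as a count of such symmetries, so no M\"obius function has to be evaluated.
\item In case (3) we average over $X$ first. All three cases then use the same indices and the same symmetry lemma, whereas \cite{VB} treats case (3) with twice as many indices.
\end{itemize}
The only outside result we use is that a connected multigraph with even degrees has an Euler circuit.

\subsection{Organization of this paper}

Section \ref{sec.prelim} writes the covariance as a sum over partitions. Section \ref{sec.graph} contains three lemmas: one on the constant matrices, one on the Fourier matrix and one on symmetries. Theorem \ref{thm.main} is proved in Section \ref{sec.fluct}, and Theorem \ref{thm.indep} among the remarks of Section \ref{sec.remarks}.

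\section{Preliminaries}\label{sec.prelim}

\subsection{Partitions, slots and links}

For partitions of a finite set, $\theta\leq\pi$ means that each block of $\theta$ lies in a block of $\pi$; we then say that $\theta$ is \emph{below} $\pi$. A partition is \emph{even} if all its blocks have even size, and it is a \emph{pairing} if they all have size two. We identify a pairing with the involution that swaps the two elements of each block. The \emph{kernel} $\ker\bj$ of a function $\bj$ is the partition of its domain into level sets.

Put $m=m_1+m_2$. We may assume $N\geq4m$. Give each matrix $A_k$ a row \emph{slot} $a_k^-$ and a column slot $a_k^+$, and give $B_k$ slots $b_k^-$ and $b_k^+$. Let $S_1$ be the set of $a$-slots, $S_2$ the set of $b$-slots, and $S=S_1\cup S_2$. For a partition $\pi$ of $S$, we denote its restrictions to $S_1$ and $S_2$ by $\pi_1$ and $\pi_2$.

The \emph{links} are the ordered pairs $(a_k^+,a_{k+1}^-)$ and $(b_k^+,b_{k+1}^-)$. We give these two links, and the slots $a_k^\pm$ and $b_k^\pm$, the \emph{number} $k$.

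Let $\alpha$ be the pairing of $S$ that swaps the two slots of each matrix. Let $\beta$ be the pairing that swaps the two ends of each link. Drawn as edges, their pairs alternate around two polygons with vertex sets $S_1$ and $S_2$. In particular, $S_1$ and $S_2$ are the orbits of the group generated by $\alpha$ and $\beta$.

\subsection{The expansion of the covariance}

Let $V=U_1^*U_2$. Then $\Tr Y=\Tr(A_1VA_2V^*\cdots A_{2m_1}V^*)$, and similarly for $Z$. For $\bj:S\to\Z_N$, $s\mapsto j_s$, put
\[
\mathbf a(\bj)=\prod_{k=1}^{2m_1}A_k(j_{a_k^-},j_{a_k^+})\prod_{k=1}^{2m_2}B_k(j_{b_k^-},j_{b_k^+}),
\qquad
\bv_r(\bj)=\prod_{\text{links }e=(s,t)\text{ in }S_r}\sqrt N\,V_e(j_s,j_t),
\]
where $V_e=V$ for odd-numbered links and $V_e=V^*$ for even-numbered links. Expanding both traces gives
\[
\Cov[\Tr Y,\Tr Z]=N^{-m}\sum_{\bj}\mathbf a(\bj)\Cov[\bv_1(\bj),\bv_2(\bj)].
\]

In the three cases of Theorem \ref{thm.main} we have $V=W^*MW$, with $M=F$, $XF$ and $F^*XF$, respectively. Thus
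\begin{equation}\label{eq.entries}
V(x,y)=\epsilon_x\epsilon_y\,M(\xi(x),\xi(y)),
\end{equation}
where the $\epsilon_x$ are uniform signs, $\xi$ is a uniform permutation of $\Z_N$, and all of these are independent of each other and of $M$.

Because of $\xi$, the number $c(\pi)=\Cov[\bv_1(\bj),\bv_2(\bj)]$ depends only on $\pi=\ker\bj$. If $\pi$ is not even, then one of $\pi_1,\pi_2$ is not even either, and averaging over the signs gives $c(\pi)=0$. Hence
\begin{equation}\label{eq.expansion}
\Cov[\Tr Y,\Tr Z]=\sum_{\pi\text{ even}}c(\pi)\,T^0(\pi),
\qquad\text{where}\quad
T^0(\pi)=N^{-m}\sum_{\ker\bj=\pi}\mathbf a(\bj).
\end{equation}
We also need the normalized \emph{graph sums}
\[
T(\theta)=N^{-m}\sum_{\ker\bj\geq\theta}\mathbf a(\bj)=\sum_{\pi\geq\theta}T^0(\pi).
\]

\section{Graph Sums of Square Matrices}\label{sec.graph}

\subsection{Graph sums of matrices of trace zero}

Only the following partitions will matter in \eqref{eq.expansion}.

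\begin{definition}
A partition $\pi$ of $S$ is \textbf{thin} if the $2m$ matrices can be grouped in twos so that each block of $\pi$ lies within the four slots of one group. We fix such a grouping and call its sets of four slots the \textbf{cells} of $\pi$.
\end{definition}

\begin{lemma}\label{lem.bound}
For every even partition $\pi$ of $S$ we have $T^0(\pi)=O(1)$. If moreover $\pi$ is not thin, then $T^0(\pi)=O(N^{-1})$.
\end{lemma}

\begin{proof}
We first prove both bounds for $T(\pi)$. Consider the multigraph whose vertices are the blocks of $\pi$, with one edge for each matrix, joining the blocks of its two slots. All degrees are even, and $N^mT(\pi)$ is a product of one factor for each connected component.

Follow an Euler circuit of a component. Its factor takes the form
\[
\sum C_1(i_1,i_2)C_2(i_2,i_3)\cdots C_n(i_n,i_1),
\]
where each $C_p$ is one of our matrices or its transpose. The sum is restricted by $i_p=i_q$ whenever the circuit is at the same vertex at times $p<q$. For each such restriction take an independent random signature matrix $D$, and use
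\[
\mathbf 1_{i_p=i_q}=\E[D(i_p,i_p)D(i_q,i_q)].
\]
The factor becomes $\E\Tr(D_1C_1\cdots D_nC_n)$, where each $D_p$ is a diagonal matrix of signs. It is therefore $O(N)$.

A component with a single edge is a loop, and its factor is the trace of one matrix, which is zero. If there is no such component, then there are at most $m$ components. Exactly $m$ occur only if each has two edges, and then $\pi$ is thin. This proves both bounds for $T(\pi)$.

Finally, $T^0(\pi)=T(\pi)-\sum_{\theta>\pi}T^0(\theta)$. Every $\theta>\pi$ is even, and it is not thin if $\pi$ is not. The lemma follows by induction on the number of blocks.
\end{proof}

\subsection{Graph sums of the Fourier matrix}

Let $\pi$ be a partition of $S_1$, $S_2$ or $S$. View each link $(s,t)$ in that set as an arrow from the block of $s$ to the block of $t$. A link is a \emph{loop} if these blocks coincide. Two links are \emph{parallel} if they join the same blocks, in either direction. They are \emph{opposite} if each starts in the block where the other ends. We make three definitions.
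\begin{itemize}
\item Let $\psi(\pi)=1$ if the odd-numbered links can be matched bijectively with even-numbered links parallel to them, and $\psi(\pi)=0$ otherwise.
\item Let $\chi(\pi)=1$ if each block contains an even number of odd-numbered slots, and $\chi(\pi)=0$ otherwise.
\item An \emph{admissible matching} is a splitting of the links into couples, each consisting of two loops or of two opposite links.
\end{itemize}
In the three cases of Theorem \ref{thm.main}, let $\phi(\pi)$ denote, respectively,
\[
(1)\ \ \psi(\pi),\qquad(2)\ \ \psi(\pi)\chi(\pi),\qquad(3)\ \ \text{the number of admissible matchings}.
\]

\begin{lemma}\label{lem.fourier}
For every partition $\pi$ of $S$ we have $c(\pi)=\phi(\pi)-\phi(\pi_1)\phi(\pi_2)+O(N^{-1/2})$.
\end{lemma}

\begin{proof}
Let $\ker\bj=\pi$. We show that $\E[\bv_1(\bj)\bv_2(\bj)]=\phi(\pi)+O(N^{-1/2})$. The same argument on one polygon gives $\E[\bv_r(\bj)]=\phi(\pi_r)+O(N^{-1/2})$, and the lemma follows.

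If $\pi$ is not even, the expectation vanishes. So does $\phi(\pi)$, because a loop, or a couple of parallel links, puts an even number of slots in each block.

Let $\pi$ be even. The signs in \eqref{eq.entries} cancel, so we may replace $V$ by $M$ and $j_s$ by $x_s=\xi(j_s)$. There is one label $x_s$ for each block, and the labels are uniformly distributed subject to being distinct. Independent uniform labels are distinct with probability $1-O(N^{-1})$. When averaging a bounded function of the labels, we may therefore take them independent, at a cost of $O(N^{-1})$. For independent labels we have:
\begin{equation}\label{eq.linear}
\text{a fixed non-zero integer linear form vanishes modulo $N$ with probability $O(N^{-1})$.}
\end{equation}
Indeed, for $d\neq0$ the congruence $dx\equiv y$ has at most $|d|$ solutions $x\in\Z_N$.

\emph{Case} (1). The product to be averaged is $\omega^{q(x)}$, where
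\[
q(x)=\sum_{(s,t)\text{ odd-numbered}}x_sx_t\ -\sum_{(s,t)\text{ even-numbered}}x_sx_t .
\]
As a polynomial in the labels, $q$ is zero exactly when $\psi(\pi)=1$, and then the average is $1$. Otherwise some partial derivative of $q$ is a non-zero linear form. With $h$ an independent copy of $x$, averaging first over $x$ and then using \eqref{eq.linear} gives
\[
\big|\E\,\omega^{q(x)}\big|^2=\E\,\omega^{q(x+h)-q(x)}=\E\,\omega^{q(h)+x\cdot\nabla q(h)}\leq\mathbb P[\nabla q(h)\equiv0]=O(N^{-1}).
\]

\emph{Case} (2). The product is that of case (1), multiplied by one factor $X(x_s,x_s)$ for each odd-numbered slot $s$. For distinct labels, the product of these factors has mean $\chi(\pi)$.

\emph{Case} (3). Here $M=M^*$, and a link $e=(s,t)$ contributes
\[
\sqrt N\,M(x_s,x_t)=N^{-1/2}\sum_{u\in\Z_N}X(u,u)\,\omega^{ud_e},\qquad d_e=x_t-x_s.
\]
The average over $X$ of the product over the $2m$ links is thus
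\[
N^{-m}\sum_{\bu}\E\Big[\prod_eX(u_e,u_e)\Big]\prod_e\omega^{u_ed_e}.
\]
Compare the expectation here with the number of splittings of the links into couples on which $\bu$ is constant. Both are $0$ if $\ker\bu$ is not even, and both are $1$ if $\ker\bu$ is a pairing. The remaining $\bu$ take fewer than $m$ values, so there are $O(N^{m-1})$ of them. Replacing the expectation by that number and summing over $\bu$, we obtain
\[
\sum_{\text{splittings}}\ \prod_{\text{couples }\{e,f\}}\mathbf 1_{d_e+d_f\equiv0}\ +\ O(N^{-1}),
\]
uniformly in the labels. The linear form $d_e+d_f$ is identically zero exactly when $e$ and $f$ are both loops or are opposite. By \eqref{eq.linear}, the average over the labels is $\phi(\pi)+O(N^{-1})$.
\end{proof}

\subsection{Symmetries of the two polygons}

When $m_1=m_2$, define pairings of $S$ by
\[
\rho_l:\ a_k^\pm\leftrightarrow b_{l-k}^\mp,\qquad\qquad\tau_l:\ a_k^\pm\leftrightarrow b_{l+k}^\pm\qquad\qquad(1\leq l\leq2m_1).
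\]
For arbitrary $m_1,m_2$, define
\[
\sigma_{l_1,l_2}:\ a_k^\pm\leftrightarrow a_{2l_1-1-k}^\mp,\quad b_k^\pm\leftrightarrow b_{2l_2-1-k}^\mp\qquad\qquad(1\leq l_r\leq m_r).
\]
All of these commute with $\alpha$ and $\beta$. The pairing $\rho_l$ takes link $k$ of $S_1$ to link $l-k-1$ of $S_2$ and reverses its direction. The pairing $\tau_l$ takes it to link $l+k$ and keeps its direction. The pairing $\sigma_{l_1,l_2}$ reflects each polygon. It maps exactly two links of $S_r$ onto themselves, namely those numbered $l_r-1$ and $l_r-1+m_r$, and it swaps their ends.

\begin{lemma}\label{lem.symmetry}
Let $\pi$ be thin, and let $\eta\leq\pi$ be a pairing that maps links onto links, disregarding direction.
\begin{enumerate}[(i)]
\item Either $\eta$ preserves each polygon, or $m_1=m_2$ and $\eta$ is some $\rho_l$ or $\tau_l$.
\item If $\eta$ swaps the ends of a link in each polygon, then $\eta$ is some $\sigma_{l_1,l_2}$.
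\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis $\eta$ commutes with $\beta$. It also commutes with $\alpha$, since both restrict to pairings of each cell, and any two pairings of a four-element set commute. Hence $\eta$ permutes the two polygons, and on each polygon it is determined by its value at a single slot.

If $\eta$ exchanges the polygons, then $m_1=m_2$ and $\eta(a_0^+)$ is some $b_l^-$ or $b_l^+$. Accordingly $\eta=\rho_l$ or $\eta=\tau_l$. In (ii) we have $\eta(a_{l_1}^-)=a_{l_1-1}^+$ and $\eta(b_{l_2}^-)=b_{l_2-1}^+$ for some $l_1,l_2$. Thus $\eta=\sigma_{l_1,l_2}$, after reducing $l_r$ modulo $m_r$.
\end{proof}

\section{Fluctuation moments}\label{sec.fluct}

Let $\hat\rho_l$ and $\hat\tau_l$ be the finest partitions above $\alpha$ and above $\rho_l$ and $\tau_l$, respectively. Their blocks are the sets $\{a_k^\pm,b_{l-k}^\pm\}$ and $\{a_k^\pm,b_{l+k}^\pm\}$ of four slots. Given $\pi$, write $[\theta]=1$ if $\theta\leq\pi$ and $[\theta]=0$ otherwise.

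\begin{proposition}\label{prop.count}
For every thin partition $\pi$, the number $\phi(\pi)-\phi(\pi_1)\phi(\pi_2)$ equals, in the three cases,
\begin{align*}
&(1)\qquad\delta_{m_1,m_2}\sum_{l=1}^{m_1}\big([\rho_{2l}]+[\tau_{2l-1}]\big)-\delta_{m,2}\big([\hat\rho_2]+[\hat\tau_1]\big),\\
&(2)\qquad\delta_{m_1,m_2}\sum_{l=1}^{m_1}\big([\rho_{2l}]+[\hat\tau_{2l-1}]\big)-\delta_{m,2}\big([\hat\rho_2]+[\hat\tau_1]\big),\\
&(3)\qquad2\sum_{l_1=1}^{m_1}\sum_{l_2=1}^{m_2}[\sigma_{l_1,l_2}]+\delta_{m_1,m_2}\sum_{l=1}^{2m_1}[\rho_l].
\end{align*}
\end{proposition}

Before proving the proposition, we deduce the theorem from it.

\begin{proof}[\textbf{Proof of Theorem \ref{thm.main}}]
In \eqref{eq.expansion}, replace $c(\pi)$ by the expression in Proposition \ref{prop.count}, for every even $\pi$. By Lemmas \ref{lem.bound} and \ref{lem.fourier}, a thin term changes by $O(N^{-1/2})\cdot O(1)$ and any other term by $O(1)\cdot O(N^{-1})$.

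Each partition $\theta$ in that expression is even, and so is every $\pi\geq\theta$. Summing $[\theta]\,T^0(\pi)$ over even $\pi$ therefore gives $T(\theta)$. Directly from the definitions,
\begin{align*}
T(\rho_l)&=\prod_{k=1}^{2m_1}\tr(A_kB_{l-k}),&T(\tau_l)&=\prod_{k=1}^{2m_1}\tr(A_kB_{l+k}^T),\\
T(\hat\rho_l)&=\prod_{k=1}^{2m_1}\tr(A_k\circ B_{l-k}),&T(\hat\tau_l)&=\prod_{k=1}^{2m_1}\tr(A_k\circ B_{l+k}),
\end{align*}
and
\[
T(\sigma_{l_1,l_2})=\prod_{k=1}^{m_1}\tr(A_{l_1+k-1}A_{l_1-k})\prod_{k=1}^{m_2}\tr(B_{l_2+k-1}B_{l_2-k}).
\]
Substituting these values gives the three formulas.
\end{proof}

\subsection*{Cases $V=W^*FW$ and $V=W^*XFW$}

\begin{proof}[\textbf{Proof of (1) and (2) in Proposition \ref{prop.count}}]
Suppose first that $m=2$ and $\alpha\leq\pi$. The two links of each polygon are parallel, and $\phi(\pi)=\phi(\pi_1)=\phi(\pi_2)=1$. Also $[\rho_2]=[\hat\rho_2]$ and $[\tau_1]=[\hat\tau_1]$, so both sides vanish. We exclude this situation from now on. The term with $\delta_{m,2}$ is then zero.

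Call a pairing of $S$ \emph{balancing} if it exchanges the odd-numbered links with the even-numbered ones. Then $\psi(\pi)=1$ exactly when some balancing pairing is below $\pi$. Likewise $\psi(\pi_1)\psi(\pi_2)=1$ exactly when one that preserves each polygon is below $\pi$. By Lemma \ref{lem.symmetry}(i), the other balancing pairings below $\pi$ are precisely the members of
\[
\mathcal R=\{\rho_{2l},\ \tau_{2l-1}:1\leq l\leq m_1\}
\]
that are below $\pi$. Here $\mathcal R$ is empty if $m_1\neq m_2$.

\emph{Suppose that no member of $\mathcal R$ is below $\pi$.} Then $\psi(\pi)=\psi(\pi_1)\psi(\pi_2)$, which gives (1), and also (2) if this common value is $0$. If it is $1$, then $\pi_1$ and $\pi_2$ are even. A block of $\pi$ that meets both polygons is then a whole cell, with halves $\{a_k^\pm\}$ and $\{b_l^\pm\}$. Each of these three sets has an even number of odd-numbered slots. Hence $\chi(\pi)=\chi(\pi_1)\chi(\pi_2)$, which gives (2).

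\emph{Suppose that some $\eta\in\mathcal R$ is below $\pi$.} Then $\psi(\pi)=1$. Each cell holds one $A$ and one $B$, so two slots of $S_1$ can share a block only if they belong to the same matrix. Two distinct links of $S_1$ can thus be parallel only if $m_1=1$ and $\{a_1^\pm\}$, $\{a_2^\pm\}$ each lie in a block. Applying $\eta$ would then give $\alpha\leq\pi$, which we have excluded. So no two links of $S_1$ are parallel, and $\psi(\pi_1)=0$.

Moreover, $\eta$ is unique. If $\eta'\in\mathcal R$ is also below $\pi$, then $\eta\eta'$ preserves $S_1$ and every block, so it maps each link of $S_1$ onto itself. The ends of such a link lie in different blocks. Hence $\eta\eta'$ is the identity on $S_1$, and $\eta'=\eta$. Both sides of (1) therefore equal $1$.

For (2) it remains to compute $\chi(\pi)$. If $\eta=\rho_{2l}$, then $\eta$ joins slots whose numbers have the same parity, so $\chi(\pi)=1$. If $\eta=\tau_{2l-1}$, it joins slots whose numbers have opposite parity. Then $\chi(\pi)=1$ exactly when every block is a whole cell, that is, when $\hat\tau_{2l-1}\leq\pi$.
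\end{proof}

\subsection*{Case $V=W^*F^*XFW$}

\begin{proof}[\textbf{Proof of (3) in Proposition \ref{prop.count}}]
Call a couple of links \emph{mixed} if it has one link in each polygon. Then $\phi(\pi)-\phi(\pi_1)\phi(\pi_2)$ counts the admissible matchings that contain a mixed couple.

Such a matching defines a pairing $\eta\leq\pi$ as follows. In a couple of loops, swap the two ends of each loop. In any other couple, join the start of each link to the end of the other. This $\eta$ maps links onto links and reverses their directions, so Lemma \ref{lem.symmetry} leaves two possibilities.
\begin{itemize}
\item The pairing $\eta$ exchanges the polygons. Then $\eta=\rho_l$ for some $l$, and the matching couples each link with its image.
\item The pairing $\eta$ preserves the polygons. Then a mixed couple must consist of two loops, so $\eta=\sigma_{l_1,l_2}$ for some $l_1,l_2$. The four links that $\eta$ maps onto themselves are coupled across the polygons, in one of two ways. Every other link is coupled with its image.
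\end{itemize}
Conversely, these descriptions produce one admissible matching with a mixed couple from each $\rho_l\leq\pi$, and two from each $\sigma_{l_1,l_2}\leq\pi$.

No matching is produced twice. A $\rho_l$ and a $\sigma_{l_1,l_2}$ cannot both be below $\pi$, because they force different cells. Within either family, one mixed couple determines $l$ or $(l_1,l_2)$.
\end{proof}

\section{Concluding remarks}\label{sec.remarks}

\begin{enumerate}[(1)]
\item \emph{Proof of Theorem \ref{thm.indep}.} Here $V(x,y)=\epsilon_x\epsilon'_yF(\xi(x),\xi'(y))$, where $(\epsilon',\xi')$ is an independent copy of $(\epsilon,\xi)$, and \eqref{eq.expansion} holds as before. Odd-numbered slots receive their signs and labels from $(\epsilon,\xi)$, and even-numbered slots from $(\epsilon',\xi')$.

Let $\pi'$ be obtained from $\pi$ by splitting each block into its odd-numbered and even-numbered slots. The proof of Lemma \ref{lem.fourier}, with one label for each block of $\pi'$, gives
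\[
c(\pi)=\psi(\pi')-\psi(\pi'_1)\psi(\pi'_2)+O(N^{-1/2}).
\]
If $\pi$ is thin, so is $\pi'$, and we apply Proposition \ref{prop.count}(1) to $\pi'$. The partitions $\tau_{2l-1}$ and $\hat\tau_1$ are never below $\pi'$. The partitions $\rho_{2l}$ and $\hat\rho_2$ are below $\pi'$ exactly when they are below $\pi$. Summing over $\pi$ as in the proof of Theorem \ref{thm.main} finishes the proof. \qed

\item The particular form of $F$ enters the proof of Theorem \ref{thm.main} only through Lemma \ref{lem.fourier}. For another Hadamard matrix one would have to find the corresponding function $\phi$, which we have not attempted.

\item The bounds on higher cumulants in \cite[Lemma 6 and Theorem 7]{VB} are separate results. They are neither used nor reproved here.
\end{enumerate}

\end{document}
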